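# Dark Matter Capture by Nuclear Levels below the Neutron Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dark matter particle that mixes with the neutron can be captured by a nucleus, which then emits photons. We give the capture cross section exactly at leading order in the mixing angle θ. For heavy nuclei we evaluate it in closed form in an optical model normalized to the neutron strength function. Capture into bound levels dominates, and the rate in xenon is about 100 times the existing estimate. Published PandaX-4T data then imply θ < 3×10⁻⁹ for masses between 10 keV and 1.57 MeV below the neutron mass, assuming that half of the photon cascades pass the energy cut. This is the strongest capture limit over that range and, to our knowledge, the strongest laboratory limit of any kind for splittings of 10–250 keV. In a 1.3 keV wide mass interval, Borexino data and a level of ¹⁴C give θ < 10⁻¹¹.

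## I. Introduction

The Standard Model explains neither dark matter nor the excess of baryons over antibaryons. A neutral fermion χ with unit baryon number is an economical way to connect the two. It couples to three quarks through a dimension-six operator and therefore mixes with the neutron.

If χ is slightly lighter than the neutron, the decay n → χγ is allowed and could account for the neutron lifetime anomaly [1]. This possibility is constrained in the laboratory by a direct search [2], by hydrogen stability [3] and by neutron β decay [4]. Cosmology and neutron stars give further bounds [5].

Fornal, Grinstein and Zhao [6] proposed to detect halo χ particles through nuclear capture. They multiplied θ² by the nonresonant neutron capture cross section of Lane and Lynn [7]. For xenon they obtained about 10⁻⁵ (θ/10⁻¹⁰)² events per tonne per day, and from capture on hydrogen in Borexino they found θ ≲ 7×10⁻⁹. They estimated that resonances might add up to a factor of ten, and left their treatment open.

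Hostert, McKeen, Pospelov and Raj [8] later obtained θ < 2.7×10⁻¹⁰ from the conversion of halo χ into free neutrons. That channel closes once χ is lighter than the neutron by more than its kinetic energy, of order a keV.

In this letter we calculate the resonant capture rate, its fluctuations and its annual modulation. We also recompute capture on hydrogen and derive limits from existing xenon and carbon data. Over most of the mass range in which χ is absolutely stable, our limits improve on the earlier capture limit but remain weaker than the decay searches [2, 3].

## II. Preliminaries

We use the nonrelativistic form of the model in Ref. [6], with energies measured from the neutron mass:

$$H=H_{\rm SM}+\int d^3r\left[\chi^\dagger\Big(-\frac{\nabla^2}{2m_\chi}-\Delta\Big)\chi+\varepsilon\,(n^\dagger\chi+\chi^\dagger n)\right].\tag{1}$$

Here Δ = m_n − m_χ and θ = ε/Δ. The dark branching fraction of the neutron is [1, 5]

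$${\rm Br}(n\to\chi\gamma)\simeq0.01\left(\frac{\theta}{5\times10^{-10}}\right)^2\left(\frac{\Delta}{\rm MeV}\right)^3.\tag{2}$$

Both χ and ordinary nuclei are stable for 0.782 MeV < Δ < 1.572 MeV, which we call the stable window. We also consider 10 keV ≤ Δ < 0.782 MeV. There χ undergoes β decay, with a lifetime of at least 10²⁰ s for θ < 3×10⁻⁹.

We adopt the halo of Ref. [6], with n_χ = 0.32 cm⁻³, v₀ = 235 km/s and laboratory speed v_e = 220 km/s. We neglect the cutoff at the escape velocity. With μ the reduced mass, the collision energy E_k = k²/2μ = μv²/2 has the distribution

$$p(E_k)=\frac{e^{-(v-v_e)^2/v_0^2}-e^{-(v+v_e)^2/v_0^2}}{\sqrt\pi\,\mu v_0v_e}.\tag{3}$$

Its effective width is

$$w\equiv\Big[\int p^2\,dE_k\Big]^{-1}=\frac{\sqrt{2\pi}\,\mu v_0v_e}{{\rm erf}(\sqrt2\,v_e/v_0)},\tag{4}$$

which is 1.43 keV for xenon.

## III. Dark matter capture

### Exact cross section

The mixing term turns the incident χ into a neutron of the same momentum. Let |0⟩ be the target ground state and $a_k^\dagger=\int d^3r\,e^{i\mathbf k\cdot\mathbf r}n^\dagger(\mathbf r)$. With a spin average understood, the golden rule gives

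$$\sigma_\chi v=2\pi\varepsilon^2\sum_X|\langle X|a_k^\dagger|0\rangle|^2\,\delta(E_X-E)=-2\varepsilon^2\,{\rm Im}\,G(k,k;E),\tag{5}$$

where E = E_k − Δ < 0. The states X are exact eigenstates of H_SM, including photons. G is the retarded neutron propagator in the presence of the target. Its neutron-removal part is real at this energy, because the neutron separation energy of the target exceeds Δ.

The Dyson equation reads G = G₀ + G₀TG₀, with T = U + UG₀T and U the self-energy [9]. On the incident plane wave, G₀ = 1/(E − E_k) = −1/Δ. Hence

$$\sigma_\chi v=-2\theta^2\,{\rm Im}\,T(k,k;E_k-\Delta).\tag{6}$$

This holds to order θ² and to all orders in the strong and electromagnetic interactions.

Define |Ψ⟩ = (1 + G₀T)|k⟩, so that −θΨ is the neutron component of the wave function. Since |k⟩ = |Ψ⟩ − G₀U|Ψ⟩, we have T(k,k) = ⟨Ψ|U|Ψ⟩ − ⟨UΨ|G₀|UΨ⟩. The last term is real for E < 0. Therefore

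$$\Big(E+\frac{\nabla^2}{2\mu}-U\Big)\Psi=-\Delta\,e^{i\mathbf k\cdot\mathbf r},\qquad \sigma_\chi v=-2\theta^2\langle\Psi|{\rm Im}\,U|\Psi\rangle.\tag{7}$$

The neutron component obeys a driven equation at negative energy. It is not a rescaled neutron scattering state. Equations of this type are known from (d,p) transfer to bound compound states [10].

Now consider narrow levels λ of the final nucleus. Each has neutron binding energy B_λ, spin weight g_λ and overlap function φ_λ with the target. By Eq. (5), they contribute

$$\sigma_\chi v=2\pi\varepsilon^2\sum_\lambda g_\lambda\Big|\int d^3r\,e^{-i\mathbf k\cdot\mathbf r}\phi_\lambda(\mathbf r)\Big|^2\delta(E_k-\Delta+B_\lambda).\tag{8}$$

The radiative widths do not appear. A bound level cannot re-emit a neutron, so in a heavy nucleus essentially every level that is formed decays electromagnetically. Ref. [5] used the neutron-removal counterpart of Eq. (8) for ⁹Be decay.

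### Heavy nuclei

Averaging Eq. (5) over many levels with a Lorentzian of half-width I amounts to replacing E by E + iI. This turns U into the optical potential [11, 12].

The product of k and the nuclear radius is about 0.03, so we keep only the s wave. Higher partial waves can only increase the rate. With u = rΨ, κ² = 2μΔ and E_k ≪ Δ, Eq. (7) becomes

$$-u''+\kappa^2u+2\mu U u=\kappa^2r.\tag{9}$$

Our nuclear model has a real Woods–Saxon well, Re U = −V/(1 + e^{x/d}) with x = r − R₀, and weak absorption in the flat interior. We drop terms of order e^{−R₀/d} and define

$$K^2=2\mu V-\kappa^2,\qquad y=Kd,\qquad\eta=\kappa d,\qquad\ell=\pi d\coth\pi y.$$

Just inside the surface, the regular solution is

$$u=-\frac{\kappa^2r}{K^2}+C\sin(Kx+\zeta),\qquad\zeta=KR_0+i\beta,\tag{10}$$

where β is the damping accumulated across the interior. The inward flux of the standing wave gives

$$\langle\sigma_\chi v\rangle=\frac{2\pi\theta^2}{\mu}\,K|C|^2\sinh2\beta.\tag{11}$$

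The first term of Eq. (10) changes the absorption by a few percent at most, since κ²/K² ≲ 0.03.

To find C, let f be the real solution of the homogeneous equation that tends to e^{−κx} at large x. It is a hypergeometric function [13]. We need its transform $\hat f(s)=\int e^{sx/d}f\,dx$, defined for 0 < Re s < η. Multiplying the homogeneous equation by 1 + e^{x/d} and transforming gives

$$[\eta^2-(s+1)^2]\,\hat f(s+1)=(s^2+y^2)\,\hat f(s).$$

The solution whose pole at s = η reproduces the tail e^{−κx} is

$$\hat f(s)=\frac{d\,\Gamma(1+2\eta)}{|\Gamma(\eta+iy)|^2}\,\frac{\Gamma(\eta-s)\,\Gamma(s+iy)\,\Gamma(s-iy)}{\Gamma(1+\eta+s)}.\tag{12}$$

The poles at s = ∓iy give the interior form f → 2|A| cos(Kx + α), with

$$A=|A|e^{i\alpha}=\frac{\Gamma(1+2\eta)\,\Gamma(-2iy)}{\Gamma(\eta-iy)\,\Gamma(1+\eta-iy)}.\tag{13}$$

The overlap of f with the source is $M=\lim_{s\to0}\int r f e^{sx/d}dx=R_0\hat f(0)+d\,\hat f'(0)$. From Eq. (12),

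$$\kappa^2M=\frac{\Gamma(1+2\eta)|\Gamma(iy)|^2}{|\Gamma(\eta+iy)|^2}\,(1+\kappa R),\qquad R=R_0+2d\,[{\rm Re}\,\psi(1+iy)-\psi(1+\eta)],\tag{14}$$

where ψ is the digamma function.

Now multiply Eq. (9) by f and integrate over the surface and the exterior. The boundary term from −κ²r/K² supplies exactly the part of κ²M that comes from the flat region. What remains is the Wronskian of the two standing waves:

$$\kappa^2M=2|A|\,KC\cos z,\qquad z\equiv\zeta-\alpha.\tag{15}$$

We insert Eqs. (13)–(15) into Eq. (11) and use two identities:

$$\frac{|\Gamma(iy)|^4}{4|\Gamma(2iy)|^2}=\frac{\pi\coth\pi y}{y},\qquad \frac{\sinh2\beta}{2|\cos z|^2}={\rm Im}\tan z.$$

The result is

$$\boxed{\;\langle\sigma_\chi v\rangle=\frac{4\pi\theta^2}{\mu}\Big(1+\frac{\kappa^2}{K^2}\Big)(1+\kappa R)^2\,\ell\;{\rm Im}\tan z\;}\tag{16}$$

The factor (1 + κR)² has a simple origin in Eq. (8). A bound level has a tail proportional to e^{−κr}/r, and the integral of this tail outside radius R is proportional to (1 + κR)/κ². Since ε = θκ²/2μ, the factor 1/κ² cancels.

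The phase z is fixed by neutron data. At threshold, the neutron solution that tends to r − a is (R₀ − a)f − ∂_κ f, evaluated at κ = 0. There Eq. (13) gives ∂_κ ln A = R₀ − R + iℓ. Inside the nucleus this solution is therefore proportional to (R − a)cos(Kx + α) + ℓ sin(Kx + α). It follows that

$$\tan z_0=\frac{R-a}{\ell}\bigg|_{\kappa=0},\qquad a=R'-\frac{i\pi S_0}{2k_1}.\tag{17}$$

The second relation expresses the averaged scattering length through measured quantities [11]. R′ is the potential scattering radius, S₀ is the s-wave strength function, and k₁ = 2.18×10⁻⁴ fm⁻¹ is the wave number at 1 eV.

Below threshold, the same derivative of ln A and the change in KR₀ give

$${\rm Re}\,z={\rm Re}\,z_0-\kappa\ell-\frac{\kappa^2R_0}{2K},\qquad\beta=\beta_0\Big(1-\frac{\Delta}{8\ {\rm MeV}}\Big)^2.\tag{18}$$

The terms omitted from Re z are smaller than 0.03. The second relation is a model input: absorption vanishes quadratically at the Fermi energy, about 8 MeV below threshold [12]. This reduces β faster than the global fit of Ref. [14] does.

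Combining Eqs. (16) and (17),

$$\langle\sigma_\chi v\rangle=\frac{2\pi^2S_0}{\mu k_1}\,F\,\theta^2=5.7\times10^{-16}\ \frac{{\rm cm}^3}{\rm s}\ \frac{S_0}{10^{-4}}\,F\,\theta^2,\tag{19}$$

$$F=\Big(1+\frac{\kappa^2}{K^2}\Big)(1+\kappa R)^2\,\frac{{\rm Im}\tan z}{{\rm Im}\tan z_0}.$$

As Δ → 0, F → 1, and σ_χ/θ² becomes the full cross section for compound-nucleus formation.

The result has a floor that is independent of Re z:

$${\rm Im}\tan z=\frac{\sinh2\beta}{\cosh2\beta+\cos(2\,{\rm Re}\,z)}\ \ge\ \tanh\beta.\tag{20}$$

For xenon in the stable window, the values below lie within about 10% of this floor. An error in the real phase therefore cannot lower the rate appreciably.

### Fluctuations and annual modulation

The halo samples only the levels within about w of the energy −Δ. Each integral in Eq. (8) is linear in a compound-state wave function, so we take it to be Gaussian, following Porter and Thomas [15]. The ratio of the actual rate to the average rate is then

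$$Y=\sum_\lambda c_\lambda\xi_\lambda^2,\qquad c_\lambda=h_i\,g_JD_J\,p(\Delta-B_\lambda).$$

The ξ_λ are independent unit Gaussians, h_i is the share of isotope i in the average rate, and D_J is the spacing of levels with spin J.

For level densities proportional to 2J + 1, the product g_J D_J equals the total s-wave spacing D. Replacing sums by integrals gives

$${\rm Var}\,Y=\frac2\nu,\qquad\nu=\frac{w}{D\sum_ih_i^2}.\tag{21}$$

We approximate Y by χ²_ν/ν, which has the same mean and variance. We neglect fluctuations in the level positions, which enter the variance at order 1/ν².

The average in Eq. (19) does not depend on velocity, so the annual modulation has zero mean. For a given mass, its amplitude has variance (2/ν) w δv_e² ∫(∂p/∂v_e)² dE_k. The Gaussian integral yields

$$\frac{\delta Y_{\rm rms}}{\langle Y\rangle}=\sqrt{\frac2\nu}\;\frac{\delta v_e}{v_0}\left[1-\frac{2t\,e^{-t^2}}{\sqrt\pi\,{\rm erf}\,t}\right]^{1/2},\qquad t=\frac{\sqrt2\,v_e}{v_0}.\tag{22}$$

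For δv_e = 15 km/s, this is 2–4% in xenon across the stable window, with a sign that depends on the mass.

## IV. Signals in experiments

### Borexino

**Hydrogen.** The Lane–Lynn formula describes electric dipole capture into a p state. The deuteron has no such state, and slow capture on hydrogen is magnetic dipole. We recompute it in the zero-range approximation [16].

The deuteron radial function is proportional to e^{−γr}, with γ = 0.2316 fm⁻¹. The photon energy is ω = B_d − Δ, with B_d = 2.225 MeV.

In a channel with scattering length a, Eq. (9) is subject to u′(0)/u(0) = −1/a. Its solution is u = r − a e^{−κr}/(1 − κa), and the overlap with the deuteron is

$$I(a)=\gamma^2\!\int_0^\infty\! e^{-\gamma r}u\,dr=1-\frac{\gamma^2a}{(1-\kappa a)(\gamma+\kappa)}.$$

The singlet channel has a_s = −23.7 fm. The triplet channel has a_t = 1/γ, for which I = −Δ/ω.

The proton can also radiate before χ converts. This ordering has energy denominator −ω and adds μ_pΔ/ω to each amplitude. With μ_p = 2.793 and μ_n = −1.913, the amplitudes are

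$$A_s=(\mu_p-\mu_n)I(a_s)+\mu_p\frac\Delta\omega,\qquad A_t=(\mu_p+\mu_n)I(a_t)+\mu_p\frac\Delta\omega=-\mu_n\frac\Delta\omega.$$

Their spin sums are 3 and 6, respectively. Dividing by the neutron cross section, which is the case Δ = 0, gives

$$\frac{\sigma_\chi}{\theta^2\sigma_n}=\Big(\frac{\omega}{B_d}\Big)^3\frac{A_s^2+2A_t^2}{(\mu_p-\mu_n)^2(1-\gamma a_s)^2}.\tag{23}$$

This ratio falls from 0.030 to 0.006 across the stable window, up to corrections of tens of percent from the finite range and from electric dipole capture. Ref. [6] used 0.19–0.55. Rescaled accordingly, its limit becomes θ ≲ (3–5)×10⁻⁸.

**Carbon.** Light nuclei have few levels, but individual levels can be very strong. The 0⁻ level of ¹⁴C at 6.902 MeV consists of an s-wave neutron bound to ¹³C by B = 1.274 MeV. It has g = 1/4 and spectroscopic factor S = 1.02, and it decays by emitting photons of 0.81 and 6.09 MeV [17].

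Its strength is gS times that of a single-particle pole of Eq. (16). As β → 0, Im tan z tends to πδ(Re z − π/2), modulo π. Equation (18) gives d Re z/dE = μ(ℓ/κ + R₀/K). Therefore

$$\int\sigma_\chi v\,dE_k=gS\,\theta^2\,\frac{4\pi^2\kappa}{\mu^2}\,\frac{(1+\kappa^2/K^2)(1+\kappa R)^2}{1+\kappa R_0/(K\ell)}\simeq2.0\times10^{-8}\,\theta^2\ \frac{\rm eV\,cm^3}{\rm s}.\tag{24}$$

We used μ = 872 MeV, κ = 0.239 fm⁻¹, R₀ = 2.87 fm, d = 0.65 fm and K = 1.54 fm⁻¹. These give R = 3.44 fm and ℓ = 2.05 fm.

A mass of 100 t of pseudocumene contains 4.8×10²⁸ nuclei of ¹³C. Its capture rate is 2.9×10²² θ² p(Δ − B)/p_max per day, where p_max = 1.1×10⁻³ eV⁻¹.

Borexino measured 0.223 ± 0.017 events per day per 100 t above 3 MeV and attributed them to ⁸B neutrinos [18]. This rate was extracted as the component uniform in the scintillator, so it would include captures. We bound the detected capture rate by 0.25 in the same units, and allow a factor of two for containment and nuclear uncertainties. This gives

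$$\theta<10^{-11}\quad\text{for}\quad0.01\ {\rm keV}<\Delta-B<1.3\ {\rm keV},\tag{25}$$

and 4×10⁻¹² at the peak of p.

The interval lies at m_χ ≈ 938.291 MeV, inside the stable window. There Eq. (25) is stronger than the hydrogen-decay limit, which is of order 10⁻¹¹–10⁻¹⁰ [3].

### PandaX-4T

We include only ¹²⁹Xe and ¹³¹Xe, which together provide 2.18×10²⁷ nuclei per tonne of natural xenon. Their cascades have total energies 9.256 MeV − Δ and 8.937 MeV − Δ.

We use the following inputs for both isotopes.

- **Potential.** We take μ = 932 MeV, R₀ = 6.20 fm, d = 0.65 fm and K = 1.54 fm⁻¹, close to the global fit [14]. Then y = 1.00 and ℓ = 2.05 fm, and R = 7.07 fm at threshold.
- **Neutron data.** We take S₀ = 1.2×10⁻⁴ and R′ = 5.2 fm. These are rounded values typical of this mass region [19], and we regard S₀ as uncertain by about 30%.
- **Level spacing.** We take D = 50 eV × e^{Δ/(0.6 MeV)}. This combines the spacing quoted in Ref. [6] with a constant-temperature level density [20]. The abundances give Σh_i² = 0.506.

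Equation (17) then gives z₀ = 0.79 + 0.22i. As a check, the potential alone predicts Re z₀ = KR₀ − α = 0.86 modulo π.

Table I lists the resulting rates. In the stable window F = 2.6–2.9, and

$$\langle\mathcal R_{\rm Xe}\rangle\simeq1.1\times10^{-3}\Big(\frac{\theta}{10^{-10}}\Big)^2\ \frac{\rm events}{\rm tonne\times day}.\tag{26}$$

This is about 100 times the estimate of Ref. [6]. A factor of 50 comes from ¹³¹Xe, the isotope considered there, and ¹²⁹Xe supplies the rest. Even with F set to one, the gain would be a factor of 40.

**Table I.** Capture in natural xenon. The average rate is in events per tonne-year at θ = 10⁻¹⁰. The last column assumes f_c = 0.5.

| Δ [MeV] | κ [fm⁻¹] | R [fm] | z | F | Rate | ν | N₉₀ | θ₉₀ [10⁻⁹] |
|---|---|---|---|---|---|---|---|---|
| 0.01 | 0.022 | 7.04 | 0.74 + 0.22i | 1.2 | 0.19 | 56 | 51 | 2.6 |
| 0.10 | 0.069 | 6.98 | 0.64 + 0.22i | 1.7 | 0.26 | 48 | 52 | 2.2 |
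| 0.30 | 0.120 | 6.92 | 0.51 + 0.21i | 2.1 | 0.32 | 34 | 55 | 2.0 |
| 0.782 | 0.194 | 6.83 | 0.32 + 0.18i | 2.6 | 0.39 | 15 | 67 | 2.0 |
| 1.20 | 0.240 | 6.77 | 0.18 + 0.16i | 2.8 | 0.42 | 7.7 | 88 | 2.3 |
| 1.572 | 0.274 | 6.74 | 0.07 + 0.14i | 2.9 | 0.43 | 4 | 140 | 2.8 |

To measure its neutron background, PandaX-4T counted photon events between 6 and 20 MeV [21]. It found 36 events in 3.50 t over 86.0 days, an exposure of 0.824 tonne-years. Its classifier retained almost 100% of capture cascades. Its simulation predicts about 22 events from neutrons, but we subtract no background.

We also need the probability f_c that a cascade deposits more than 6 MeV. The active volume is a cylinder about 1.2 m in diameter and height. The photon energy-absorption length is at most about 17 cm. The mean leaked fraction of the energy is roughly this length times area/(4 × volume), or 0.2. The losses are concentrated near the walls, and half of the xenon lies more than 12 cm from every wall. We therefore adopt f_c = 0.5. This is an estimate and does not replace a detector simulation.

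Let N be the signal expected for average level strengths. At fixed Y, the probability of observing at most 36 events is P(χ²₇₄ > 2NY). Averaging over Y = χ²_ν/ν turns this into P(𝓕 > N/37), where 𝓕 has the Fisher distribution with (74, ν) degrees of freedom. Thus

$$N_{90}=37\,\mathcal F_{0.90}(74,\nu),\tag{27}$$

where 𝓕₀.₉₀ is the 90th percentile. This accounts for the chance that the sampled levels are unusually weak.

Setting N₉₀ = f_c ⟨𝓡_Xe⟩ × 0.824 tonne-years gives the last column of Table I. At 90% confidence level,

$$\boxed{\;\theta<3\times10^{-9}\quad\text{for}\quad10\ {\rm keV}\le\Delta\le1.572\ {\rm MeV}\;}\tag{28}$$

The limit scales as (n_χ S₀ F f_c)^{−1/2}. Halving this product weakens it by 40%.

In the stable window, the limits in Table I are about three times lower than the one quoted in Ref. [6]. They are more than ten times lower than that limit after the correction in Eq. (23).

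At small splittings, the direct photon search [2] does not apply and hydrogen is stable. The β-decay bound Br < 0.27% [4] and Eq. (2) give θ < 2.6×10⁻¹⁰ (MeV/Δ)^{3/2}. Table I is stronger for Δ ≲ 0.25 MeV, by a factor of 100 at Δ = 10 keV. The extrapolation in Eq. (18) is also smallest in this region.

### LZ, XENONnT and future detectors

Decay searches allow θ up to about 5×10⁻¹⁰ at the heavy end of the stable window [6]. At that value, Eq. (26) predicts about 10 captures per tonne-year. PandaX-4T observed 44 high-energy events per tonne-year in total.

Consider an exposure of 10 tonne-years with this background, f_c = 0.5 and average level strengths. The statistical sensitivity is 1.28√440 ≈ 27 events, or θ ≈ 4×10⁻¹⁰. Reaching it requires the background to be known to a few percent. The shift of the cascade energy by Δ helps to separate the signal from neutron captures. A background-free exposure of 200 tonne-years would reach θ ≈ 2.5×10⁻¹¹.

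## V. Discussion

Dark matter capture measures the strength for adding a neutron of nearly zero momentum at energy −Δ. In heavy nuclei this strength is carried by bound compound levels, and its average follows from the neutron strength function. The resulting xenon rate is large enough for a published background measurement to give the best capture limit so far.

Equations (5)–(7) are exact at order θ². The numerical results also depend on the optical model, the rounded nuclear inputs, Porter–Thomas statistics and the assumed containment. We have not solved the case of absorption concentrated at the nuclear surface. It would change F, but not the normalization at threshold. Argon has too few levels for Eq. (19) to apply, so we do not revise the DUNE estimate of Ref. [6].

All of our limits assume that χ is the local dark matter. For unstable χ, the cosmic microwave background bound estimated in Ref. [5] is stronger than Eq. (28) over much of the range, so our claim there concerns laboratory limits only.

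In the stable window, we surpass the decay searches only in the interval of Eq. (25). Elsewhere, a spectral analysis of the 7–9 MeV region with about ten tonne-years of xenon data would begin to test parameters that those searches leave open.
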